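\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{eval}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Bim}{{}_A\mathfrak{M}_A}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\src}{\mathfrak{s}}
\newcommand{\tgt}{\mathfrak{t}}
\newcommand{\rf}{\mathbf{r}}
\newcommand{\eE}[2]{\mathbf{e}[#1;#2]}

\title[Skew-invertibility and the FRT construction]{Skew-invertibility, Tannaka theory and the FRT construction over non-commutative algebras}
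\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu's FRT construction over an algebra $A$ gives a coquasitriangular left Hopf algebroid when a solution $c$ of the Yang-Baxter equation and the partial duals $c^\flat$ and $(c^{-1})^\flat$ are all invertible. We prove that the invertibility of $c^\flat$ is enough if $A$ is finite over its center. It is also enough if $A$ is one-sided Noetherian and either $c$ is invertible or the underlying bimodule is finite on both sides. Over general algebras it is not enough. We deduce a necessary and sufficient condition for a lax braided Tannaka construction to extend to a rigid braided one, and hence to a two-sided Hopf monad. We also show that the FRT Hopf algebroid always has an involutive antipode.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be an object of a monoidal category. The Yang-Baxter equation (YBE) for a morphism $c:M\ot M\to M\ot M$ is
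\begin{equation}\label{eq:YBE}
(c\ot1)(1\ot c)(c\ot1)=(1\ot c)(c\ot1)(1\ot c).
\end{equation}
For a finite-dimensional vector space, the Faddeev-Reshetikhin-Takhtajan (FRT) construction \cite{FRT} realizes an invertible solution as the braiding of a comodule over a bialgebra. A Hopf algebra can be obtained only if the braiding extends to the dual $M^\vee$. This is governed by the partial dual $c^\flat:M\ot M^\vee\to M^\vee\ot M$. One calls $c$ \emph{skew-invertible} if $c^\flat$ is invertible, and \emph{dualizable} \cite{JS} if $c$, $c^\flat$ and $(c^{-1})^\flat$ are invertible.

Shimizu \cite{Sh} extended the FRT construction to bimodules over an algebra $A$. He attached a bimonad
\[
T(X)=\int^{x\in\cD}\omega(x)\ot X\ot\omega(x)^\vee
\]
to a strong monoidal functor $\omega:\cD\to\cV$ with right rigid values. His main theorem \cite[Theorem 3.3]{Sh} says, among other things, that a lax braiding of $\cD$ induces one on $T$-comodules, and that $T$ is a left and right Hopf monad if $\cD$ is rigid on both sides. The category of braids is not rigid, so it must be enlarged before the second statement applies. For this reason the FRT Hopf algebroid $H(M,c)$ of \cite{Sh} requires $c$ to be dualizable.

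In this paper we determine when such an enlargement exists. Let $\cD$ be lax braided, and let $\Sigma_{x,y}$ be the image of its lax braiding under $\omega$. Assume one of the finiteness conditions of Definition~\ref{def:finite}. They hold, for example, if $\cV=\Bim$ and $A$ is finite over its center, or if $A$ is one-sided Noetherian and $\cD$ is braided. Our main result (Theorem~\ref{thm:main}) gives the following.
\begin{enumerate}
\item The functor $\omega$ factors through a rigid braided category if and only if every $\Sigma_{x,y}^\flat$ is invertible.
\item In this case, the universal bimonad under $T$ over which every $\omega(x)$ has a right dual is both a left and a right Hopf monad.
\item The bimonad $T$ itself is left and right Hopf as soon as the $T$-comodules $\omega(x)$ have right duals. No rigidity of $\cD$ is needed.
\item For bimodules, the condition in (1) makes the comodule category braided rather than lax braided. When the $\omega(x)$ are right flat, it is necessary and sufficient for the associated bialgebroid to map to a lax coquasitriangular left Hopf algebroid.
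\end{enumerate}
For the FRT construction, this reduces dualizability to skew-invertibility (Theorem~\ref{thm:FRT}). We also strengthen the conclusion of that construction: over every algebra $A$, the left Hopf algebroid $H(M,c)$ has an involutive antipode in the sense of B\"ohm and Szlach\'anyi (Theorem~\ref{thm:antipode}).

One would like to remove the finiteness conditions altogether. We prove that this is impossible (Theorem~\ref{thm:counter}). Over a suitable algebra, an invertible and skew-invertible solution need not be dualizable, and a skew-invertible solution need not be invertible.

The closest earlier result is due to Lyubashenko \cite[Theorem 0.2]{LS}: an \emph{invertible} and skew-invertible solution on a finite-dimensional vector space is dualizable. His proof counts dimensions of subspaces. Our Theorem~\ref{thm:ring} extends this to bimodules and shows that invertibility is a consequence. The latter appears to be new even for vector spaces. For linearizations of finite non-degenerate set-theoretic solutions it recovers a result of \cite{CJVV}; see \cite{JP} for infinite sets.

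Our method is to show that a failure of dualizability produces $m!$ independent braids on $2m$ strands. The idea of playing factorial against exponential growth comes from Etingof and Penneys \cite{EP}, who use it to construct duals in a category that is already braided. Here one dual is given and the inverse crossings are missing, so a different family of braids is needed. We also have to count generators of modules instead of dimensions.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and states the results of \cite{Sh} that we use. Section~\ref{sec:skew} proves that skew-invertibility implies dualizability under finiteness conditions. Section~\ref{sec:Tannaka} applies this to the Tannaka construction, and Section~\ref{sec:FRT} to the FRT construction. Section~\ref{sec:counter} contains the counterexamples.

\section{Preliminaries: Partial duals, braids and bimonads}\label{sec:prelim}

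\subsection{Partial duals}
We fix a commutative ring $k\ne0$, and algebras are $k$-algebras. Monoidal categories are treated as strict. We write $XY$ for $X\ot Y$, $X^n$ for tensor powers, $X^{\oplus n}$ for direct sums, and $1$ for identity morphisms. As in \cite{Sh}, a right dual of $V$ comes with $\ev:VV^\vee\to\unit$ and $\coev:\unit\to V^\vee V$. An $A$-bimodule has a right dual if and only if it is finitely generated and projective as a left module.

For $f:VX\to YV$ with $V$ right rigid, put
\[
f^\flat=(1\ot1\ot\ev)(1\ot f\ot1)(\coev\ot1\ot1):XV^\vee\to V^\vee Y.
\]
The zig-zag identities give
\begin{gather}
\label{eq:flat1}
\begin{aligned}
(\ev\ot1)(1\ot f^\flat)&=(1\ot\ev)(f\ot1),\\
(f^\flat\ot1)(1\ot\coev)&=(1\ot f)(\coev\ot1),
\end{aligned}\\
\label{eq:flat2}
\begin{aligned}
((1\ot f')(f\ot1))^\flat&=(f^\flat\ot1)(1\ot f'^\flat),\\
((b\ot1_V)f(1_V\ot a))^\flat&=(1\ot b)f^\flat(a\ot1).
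\end{aligned}
\end{gather}
If $X=Y$ is right rigid, then $f^{\flat\flat}$ is the dual morphism $f^\vee$. It is invertible if and only if $f$ is. If $\sigma$ is a lax braiding, then \eqref{eq:flat1} and the naturality of $\sigma_{-,X}$ with respect to $\ev$ and $\coev$ show that
\begin{equation}\label{eq:laxflat}
\sigma_{V,X}^\flat\text{ is invertible, with inverse }\sigma_{V^\vee,X}.
\end{equation}

\subsection{Positive braids}\label{subsec:braids}
Let $c\in\End(V^2)$ satisfy \eqref{eq:YBE}, and let $s_i\in\End(V^n)$ be $c$ acting on the factors $i$ and $i+1$. A \emph{positive braid} is a composite of the $s_i$. Every permutation has a \emph{lift}, obtained from any reduced word. We write $D_n$ for the lift of the longest element of $\mathfrak S_n$. We use the following standard facts \cite[Chapter 6]{KT}. Lifts are multiplicative when lengths add. In particular, every lift is a left factor of $D_n$. Moreover,
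\[
D_{n+1}=s_1\cdots s_n(D_n\ot1),\qquad s_iD_n=D_ns_{n-i}.
\]

\subsection{The Tannaka construction}
Let $\cV$ be a cocomplete monoidal category with cocontinuous tensor product. By a \emph{construction data} $(\cD,\omega)$ we mean a small monoidal category $\cD$ and a strong monoidal functor $(\omega,\omega^{(2)},\omega_0):\cD\to\cV$ with right rigid values. If $\sigma$ is a lax braiding of $\cD$, we set $\Sigma_{x,y}=(\omega^{(2)}_{y,x})^{-1}\omega(\sigma_{x,y})\omega^{(2)}_{x,y}$. Hopf monads are understood as in \cite{BLV}. Comodules over bimonads and (lax) universal R-forms are understood as in \cite{Sh}. The bimonad $T$ of $(\cD,\omega)$ has the following properties.

\begin{enumerate}
\item[(S1)] \cite[Theorem 3.3, Remark 3.12]{Sh}. If $\cD$ is rigid, then $T$ is left and right Hopf. If $\cD$ is lax braided, then so is the category of $T$-comodules, with lax braiding $\Sigma_{x,y}$ on the comodules $\omega(x),\omega(y)$.
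\item[(S2)] \cite[Theorem 3.4]{Sh}. Morphisms of bimonads $T\to T'$ correspond bijectively to lifts of the monoidal functor $\omega$ to the category of $T'$-comodules.
\item[(S3)] \cite[Theorems 5.2 and 5.4]{Sh}. If $\cV=\Bim$, then $T$ comes from a left bialgebroid $B_\omega$. As a $k$-module, $B_\omega$ is generated by symbols $\eE m\xi$, bilinear in $m\in\omega(x)$ and $\xi\in\omega(x)^\vee$, subject to $\eE{\omega(f)m}{\xi}=\eE{m}{\omega(f)^\vee\xi}$. Writing $\coev(1)=\xi_i\ot m_i$ with summation understood, we have
\begin{gather*}
\eE m\xi\,\eE n\zeta=\eE{m\ot n}{\zeta\ot\xi},\qquad \src(a)=\eE a1,\qquad\tgt(a)=\eE1a,\\
\Delta(\eE m\xi)=\eE m{\xi_i}\ot_A\eE{m_i}\xi,\qquad \pi(\eE m\xi)=\ev(m\ot\xi).
\end{gather*}
A lax braiding of $\cD$ gives the lax universal R-form
\[
\rf_\omega(\eE m\xi,\eE n\zeta)=\ev_{\omega(x)\omega(y)}(\Sigma_{y,x}(n\ot m)\ot\zeta\ot\xi),
\]
which induces the lax braiding in (S1). It is a universal R-form if $\cD$ is braided.
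\end{enumerate}
Recall also that a (lax) universal R-form $\rf$ on a left bialgebroid gives the (lax) braiding $\sigma^{\rf}(m\ot n)=\rf(n_{(-1)},m_{(-1)})n_{(0)}\ot m_{(0)}$ of its left comodules \cite[Theorem 4.9]{Sh}.

\section{Skew-invertible solutions of the YBE}\label{sec:skew}

\subsection{Criteria for dualizability}
This section is devoted to the following two theorems. Solutions of the YBE are not assumed to be invertible.

\begin{theorem}\label{thm:ring}
Let $V$ be an $A$-bimodule that is finitely generated and projective as a left module, and let $c$ be a skew-invertible solution of the YBE on $V$ in $\Bim$. Then $c$ is dualizable in each of the following cases.
\begin{enumerate}
\item[(a)] $A$ is finitely generated as a module over its center.
\item[(b)] $A$ is left or right Noetherian, and either $c$ is invertible or $V$ is finitely generated as a right module.
\end{enumerate}
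\end{theorem}

In (a), the left and right actions of the center on $V$ need not agree.

\begin{theorem}\label{thm:growth}
Let $k$ be a field, and let $c$ be a skew-invertible solution of the YBE on a right rigid object $V$ of a $k$-linear monoidal category. If $\dim\End(V^{2m})<m!$ for some $m\ge1$, then $c$ is dualizable.
\end{theorem}

In the next two subsections, $c$ is a skew-invertible solution on a right rigid object $V$ of an arbitrary monoidal category. We put $W=V^\vee$ and $\psi=(c^\flat)^{-1}:WV\to VW$.

\subsection{The curl}
For each word $X$ in $V$ and $W$, define $\rho_X:XV\to VX$ and $\lambda_X:WX\to XW$ by
\begin{gather*}
\rho_V=c,\qquad\rho_W=\psi,\qquad\rho_{XY}=(\rho_X\ot1)(1\ot\rho_Y),\\
\lambda_V=\psi,\qquad\lambda_W=c^{\flat\flat},\qquad\lambda_{XY}=(1\ot\lambda_Y)(\lambda_X\ot1).
\end{gather*}
For the empty word both are identities. We say that a morphism $f:X\to Y$ between words \emph{slides} if $\rho_Y(f\ot1)=(1\ot f)\rho_X$ and $\lambda_Y(1\ot f)=(f\ot1)\lambda_X$. Such morphisms are closed under composition, tensor products and taking inverses.

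Put $c_n=s_n\cdots s_1:VV^n\to V^nV$ and $\psi_n=\lambda_{V^n}$. By \eqref{eq:flat2}, we have $\psi_n=(c_n^\flat)^{-1}$.

\begin{lemma}\label{lem:slide}
The morphisms $\ev$, $\coev$, $c$, $c^\flat$ and $\psi$ slide.
\end{lemma}
\begin{proof}
For $\ev$ and $\coev$, the condition on $\rho$ follows from \eqref{eq:flat1} with $f=c$. The condition on $\lambda$ follows from \eqref{eq:flat1} with $f=c^\flat$. For $c$, the condition on $\rho$ is \eqref{eq:YBE}. The condition on $\lambda$ is obtained by applying $\flat$ to $c_2(1\ot c)=(c\ot1)c_2$, which is again \eqref{eq:YBE}. Finally, $c^\flat$ is built from these three morphisms and $\psi$ is its inverse.
\end{proof}

We define
\[
u=\psi\circ\coev:\unit\to VW,\qquad e=\ev\circ\psi:WV\to\unit,\qquad\kappa=(1\ot e)(u\ot1):V\to V,
\]
and call $\kappa$ the \emph{curl}. The morphisms $u$, $e$, $\kappa$ and $\kappa^\vee$ slide. This gives
\begin{gather}
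\label{eq:ue}
(c\ot1)(1\ot\psi)(u\ot1)=1\ot u,\qquad(1\ot e)(\psi\ot1)(1\ot c)=e\ot1,\\
\label{eq:kappa}
c(\kappa\ot1)=(1\ot\kappa)c,\qquad\psi(1\ot\kappa)=(\kappa\ot1)\psi,\qquad c(1\ot\kappa)=(\kappa\ot1)c,\\
\label{eq:kappadual}
(1\ot\kappa^\vee)u=\psi(\kappa^\vee\ot1)\coev=\psi(1\ot\kappa)\coev=(\kappa\ot1)u.
\end{gather}
The last identity in \eqref{eq:kappa} follows from the middle one by \eqref{eq:flat2}. Since $c^\flat u=\coev$, equation \eqref{eq:flat1} also gives
\begin{equation}\label{eq:Markov}
(1\ot\ev)(c\ot1)(1\ot u)=1_V.
\end{equation}
For $n\ge0$, set
\[
g_n=(1_{V^{n+1}}\ot e)(1_V\ot\psi_n\ot1_V)(u\ot1_{V^{n+1}}):V^nV\to VV^n.
\]
By iteration, \eqref{eq:ue} holds with $c_n,\psi_n$ in place of $c,\psi$. Hence
\begin{equation}\label{eq:g}
c_ng_n=1_{V^n}\ot\kappa,\qquad g_nc_n=\kappa\ot1_{V^n}.
\end{equation}

The next lemma is a categorical form of part of Lyubashenko's argument \cite{LS}.

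\begin{lemma}\label{lem:curl}
If $\kappa$ is invertible, then $c$ is dualizable.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, $c$ is invertible and $c^{-1}=(\kappa^{-1}\ot1)g_1$. Put $u'=(\kappa^{-1}\ot1)u$ and $z=(e\ot1)(1\ot u'):W\to W$. We have $(1\ot e)(u'\ot1)=1_V$, and therefore $e(z\ot1)=e$. Since $z$ slides,
\[
\ev\,(1\ot z)\psi=\ev\,\psi(z\ot1)=\ev\,\psi .
\]
Thus $\ev\,(1\ot z)=\ev$, that is, $z=1$. So $(V,e,u')$ is a right dual of $W$. With respect to this duality, our formula for $c^{-1}$ reads $c^{-1}=\psi^\flat$. Hence $(c^{-1})^\flat=\psi^\vee$ is invertible.
\end{proof}

\subsection{A triangular family of braids}
We write $\kappa_i$ for $\kappa$ acting on the $i$-th tensor factor. Define $u_n:\unit\to V^nW^n$ by $u_0=1$ and $u_{n+1}=(1_{V^n}\ot u\ot1_{W^n})u_n$. We order $\mathfrak S_m$ lexicographically by the sequences $(v(1),\dots,v(m))$.

\begin{proposition}\label{prop:key}
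Let $m\ge1$. There are a morphism $\gamma:\unit\to V^{2m}W^{2m}$, positive braids $p_v\in\End(V^{2m})$ and morphisms $b_w:V^{2m}W^{2m}V^m\to V^m$, for $v,w\in\mathfrak S_m$, with the following properties. Put
\[
G_{w,v}=b_w\,(p_v\ot1)(\gamma\ot1_{V^m})\in\End(V^m).
\]
\begin{enumerate}
\item $G_{v,v}=1$.
\item If $w>v$, then $G_{w,v}\in\kappa_i\End(V^m)$ for some $i$.
\item $b_w\kappa_i=\kappa_ib_w$ for $1\le i\le m$.
\item $u_{2m}=(p\ot1)\gamma$ for some positive braid $p$.
\end{enumerate}
\end{proposition}

The proof uses morphisms that insert or delete one strand. For $1\le i,j\le n$, set
\begin{align*}
\alpha_i&=1_{V^{i-1}}\ot\psi_{n-i+1}(\coev\ot1_{V^{n-i}}):V^{n-1}\to V^nW,\\
\beta_j&=1_{V^{j-1}}\ot(\ev\ot1_{V^{n-j}})(1_V\ot\psi_{n-j}^{-1}):V^nW\to V^{n-1}.
\end{align*}
The value of $n$ will be clear from the context. Equivalently, $\alpha_i$ inserts $u$ after the first $i-1$ factors and moves its $W$ to the right end by $\psi$. By \eqref{eq:flat1},
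\begin{equation}\label{eq:beta}
\beta_j=(1_{V^{n-1}}\ot\ev)(s_{n-1}\cdots s_j\ot1_W).
\end{equation}
Cancelling each $\psi^{-1}$ against a $\psi$, we obtain
\begin{equation}\label{eq:betaalpha}
\beta_{i-1}\alpha_i=1,\qquad\beta_j\alpha_i=1_{V^{i-1}}\ot g_{j-i-1}\ot1_{V^{n-j}}\quad(j>i).
\end{equation}

For the rest of this subsection we omit identities of powers of $W$ on the right. An \emph{$\alpha$-word} of length $n$ is a composite $\unit\to V^nW^n$ of $n$ morphisms $\alpha_i$. Both $u_n$ and $\gamma_n:=\alpha_1\cdots\alpha_1$ are $\alpha$-words, and
\begin{equation}\label{eq:gamma}
\gamma_{n+1}=\psi_{n+1}(\coev\ot\gamma_n).
\end{equation}
The following lemma is our substitute for the invertibility of $c$.

\begin{lemma}\label{lem:word}
Every $\alpha$-word $\xi$ of length $n$ equals $p\gamma_n$ for some positive braid $p$. Moreover, $\xi=D_n\xi'$ for some $\xi':\unit\to V^nW^n$.
\end{lemma}
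\begin{proof}
By \eqref{eq:ue}, we have $\alpha_{i+1}=s_i\alpha_i$. Since $c$ slides, $\alpha_1p=(1_V\ot p)\alpha_1$ for every positive braid $p$. The first claim follows by induction.

As $s_iD_n=D_ns_{n-i}$, it suffices to prove the second claim for $\gamma_n$. The case $n\le1$ is trivial. Suppose that $\gamma_n=D_n\gamma'$. Since $\gamma_n$ slides and $\rho_{V^n}=s_1\cdots s_n$,
\[
1_V\ot\gamma_n=\rho_{V^nW^n}(\gamma_n\ot1_V)=D_{n+1}(1_{V^n}\ot\rho_{W^n})(\gamma'\ot1_V).
\]
Now substitute this into $\gamma_{n+1}=\psi_{n+1}(1_W\ot1_V\ot\gamma_n)\coev$ and use $\psi_{n+1}(1_W\ot D_{n+1})=D_{n+1}\psi_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $v\in\mathfrak S_m$ and $1\le t\le m$, put
\[
i_t(v)=2v(t)-\#\{s<t\mid v(s)<v(t)\}.
\]
This is the position of $2v(t)$ in $\{1,\dots,2m\}\setminus\{2v(s)\mid s<t\}$. Define
\[
\alpha_v=\alpha_{i_1(v)}\cdots\alpha_{i_m(v)}:V^m\to V^{2m}W^m,\qquad
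\beta_w=\beta_{i_m(w)-1}\cdots\beta_{i_1(w)-1}:V^{2m}W^m\to V^m.
\]
Label the factors of $V^{2m}$ by $1,\dots,2m$. Then $\alpha_v$ inserts the even factors, and $\beta_w$ deletes the odd factors $2w(1)-1,2w(2)-1,\dots$ in this order. By \eqref{eq:betaalpha},
\begin{equation}\label{eq:diag}
\beta_v\alpha_v=1.
\end{equation}

\emph{Step 1: the entries above the diagonal.} Let $w>v$, and let $t$ be the first index with $w(t)\ne v(t)$. By \eqref{eq:betaalpha}, the $t-1$ innermost pairs in $\beta_w\alpha_v\gamma_m$ cancel. The next pair is $\beta_j\alpha_i$ with $i=i_t(v)$ and $j=i_t(w)-1$. These two numbers are the positions of $2v(t)$ and $2w(t)-1$ among the labels not yet deleted, so $j>i$.

This pair is applied to an $\alpha$-word. By Lemma~\ref{lem:word}, that word factors through $D_{2m-t}$, and hence through its left factor $1_{V^{i-1}}\ot c_{j-i-1}\ot1$. By \eqref{eq:betaalpha} and \eqref{eq:g}, the result factors through $\kappa_i$, which acts on the factor labelled $2v(t)$. The remaining $\beta$'s do not delete this factor, and $\kappa$ passes through them by \eqref{eq:kappa}. Therefore
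\begin{equation}\label{eq:upper}
\beta_w\alpha_v\gamma_m=\kappa_{v(t)}\,\xi\quad\text{for some }\xi:\unit\to V^mW^m.
\end{equation}

\emph{Step 2: a common factor of the $\beta_w$.} By \eqref{eq:beta}, $\beta_w$ is a positive braid $q_w$ followed by $1_{V^m}\ot\ev_{V^m}$. In $q_w$, each odd strand in turn moves to the right of all strands not yet moved, and then stays there. No two strands cross twice, so $q_w$ is the lift of a permutation.

Let $q$ be the lift of the permutation that moves the even factors to the first $m$ places and keeps the order within each parity. The permutation of $q_w$ is that of $q$ followed by a permutation of the last $m$ places. The lengths add, because $q$ inverts no pair of odd labels. Thus
\[
\beta_w=(1_{V^m}\ot\beta'_w)\,q\quad\text{for some }\beta'_w:V^mW^m\to\unit.
\]

\emph{Step 3: recovering the identity from $\gamma_m$.} By \eqref{eq:gamma}, $\gamma_m=\theta\circ\coev^{\ot m}$, where the isomorphism $\theta:(WV)^m\to V^mW^m$ is a composite of $\psi$'s. Let $\tau:(WV)^mV^m\to(VWV)^m$ be the composite of copies of $\rho_{WV}$ that moves, for $i=1,\dots,m$ in turn, the $i$-th factor of $V^m$ to the left of the $i$-th pair $WV$. Put
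\[
r=(\ev\ot1_V)^{\ot m}\,\tau\,(\theta^{-1}\ot1_{V^m}):V^mW^mV^m\to V^m.
\]
Since $\coev$ slides, $\tau(\coev^{\ot m}\ot1)=(1_V\ot\coev)^{\ot m}$. Hence $r(\gamma_m\ot1)=1$. By \eqref{eq:kappa}, $r\kappa_i=\kappa_ir$ for $i\le m$.

Finally, set $\gamma=\gamma_{2m}$ and $b_w=r\,(1_{V^m}\ot\beta'_w\ot1_{W^mV^m})$. By Lemma~\ref{lem:word}, there are positive braids $p_v$ with $q\alpha_v\gamma_m=p_v\gamma$. Then $G_{w,v}=r(\beta_w\alpha_v\gamma_m\ot1)$. So (1) and (2) follow from \eqref{eq:diag}, \eqref{eq:upper} and Step 3. Property (3) follows from Step 3, and (4) from Lemma~\ref{lem:word}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ring}}
We first treat case (a) together with the following case.
\begin{enumerate}
\item[(b$'$)] $A$ is left Noetherian, and at least one of the following holds: $c$ is invertible, $V$ is finitely generated as a right module, or $W$ is finitely generated as a left module.
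\end{enumerate}
In both cases, every surjective endomorphism of a finitely generated left $A$-module is bijective. In case (a), this is \cite[Theorem 2.4]{Mat} applied over the center.

Let $\varpi:V\to Q$ be the cokernel of $\kappa$. By right exactness, $Q^m=V^m/\sum_i\kappa_i(V^m)$. Suppose that $V$ has $N$ generators as a left module. Then their tensor products are $N^n$ left generators of $V^n$.

\begin{lemma}\label{lem:power}
In cases \textup{(a)} and \textup{(b$'$)}, we have $Q^m=0$ for large $m$.
\end{lemma}
\begin{proof}
Fix $m$, and put $Y=Q^m$ and $P=V^mW^{2m}V^m$. By Proposition~\ref{prop:key}~(3), $b_w$ induces $\bar b_w:YP\to Y$. Set
\[
f_v=(\varpi^{\ot m}\ot1)p_v:V^{2m}\to YV^m,\qquad a_v=(f_v\ot1)(\gamma\ot1):V^m\to YP.
\]
By Proposition~\ref{prop:key}~(1) and (2),
\begin{equation}\label{eq:tri}
\bar b_va_v=\varpi^{\ot m},\qquad\bar b_wa_v=0\quad(w>v).
\end{equation}

\emph{Case \textup{(a)}.} Let $A$ have $d$ generators over its center $Z$. Suppose that $Y\ne0$, and let $I\ne Z$ be the left annihilator of $Y$ in $Z$. The bimodule maps $V^{2m}\to YV^m$ form a $Z/I$-module under left multiplication. Evaluation on left generators embeds this module in $(YV^m)^{\oplus N^{2m}}$, which has $dN^{4m}$ generators over $Z/I$.

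The $f_v$ are linearly independent over $Z/I$. Indeed, suppose that $\sum z_vf_v=0$ and that $w$ is maximal with $z_w\notin I$. Then $\sum z_va_v=0$, and \eqref{eq:tri} gives $z_w\varpi^{\ot m}=0$. This contradicts $z_w\notin I$. Over a non-zero commutative ring, a module with $n$ generators contains at most $n$ independent elements \cite[\S1D]{Lam}. Hence $m!\le dN^{4m}$, which fails for large $m$.

\emph{Case \textup{(b$'$)}.} We claim that there is an integer $d$, independent of $m$, such that
\[
\gamma(1)=\sum_{l=1}^{d^{2m}}y_l\ot t_l\qquad(y_l\in V^{2m},\ t_l\in W^{2m}).
\]
This is clear if $V$ has $d$ right generators or $W$ has $d$ left generators. If $c$ is invertible, write $u(1)$ as a sum of $d$ simple tensors. Then $u_{2m}(1)$ is a sum of $d^{2m}$ simple tensors, and the claim follows from Proposition~\ref{prop:key}~(4).

Let $x_1,\dots,x_{N^m}$ be left generators of $V^m$. Every $a_v(x_j)$ lies in the left submodule
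\[
U=\sum_{i,l,j}Y\ot(x_i\ot t_l\ot x_j)\subset YP.
\]
So $U$ contains the image of every $a_v$. By \eqref{eq:tri}, the map $(\bar b_w)_w$ sends $U$ onto $Y^{\oplus m!}$. On the other hand, $U$ is a quotient of $Y^{\oplus n}$ with $n=(dN)^{2m}$. For large $m$ we have $m!>n$. Then the surjection $Y^{\oplus m!}\to Y^{\oplus n}\to Y^{\oplus m!}$, whose first map is a projection, must be injective. Hence $Y=0$.
\end{proof}

\begin{lemma}\label{lem:descent}
In cases \textup{(a)} and \textup{(b$'$)}, if $j\ge1$ and $Q^{j+1}=0$, then $Q^j=0$.
\end{lemma}
\begin{proof}
The endomorphism $1\ot\kappa$ of $Q^jV$ is surjective, so it has an inverse $h$. Put
\[
f=1_{Q^{j-1}}\ot(\varpi\ot1\ot1)(c\ot1)(1\ot u):Q^{j-1}V\to Q^jVW.
\]
By \eqref{eq:kappadual}, \eqref{eq:kappa} and $\varpi\kappa=0$, we have $(1\ot\kappa^\vee)f=0$. By \eqref{eq:Markov} and $\ev(\kappa\ot1)=\ev(1\ot\kappa^\vee)$,
\[
1_{Q^{j-1}}\ot\varpi=(1\ot\ev)f=(1\ot\ev)(1\ot\kappa\ot1)(h\ot1)f=(1\ot\ev)(h\ot\kappa^\vee)f=0.
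\]
The left-hand side is a surjection onto $Q^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
In cases (a) and (b$'$), the two lemmas give $Q=0$. So $\kappa$ is surjective, hence bijective, and Lemma~\ref{lem:curl} applies.

It remains to treat (b) for right Noetherian $A$. Reversing the tensor product turns $\Bim$ into the category of $A^{\mathrm{op}}$-bimodules. There $W$ has the right dual $V$, and the partial dual with respect to $W$ is the operation inverse to $\flat$. So $c^\vee=c^{\flat\flat}$ is a solution on $W$ whose partial dual is $c^\flat$. It satisfies (b$'$) over $A^{\mathrm{op}}$ and is therefore dualizable. Hence $c$ is invertible. The partial dual of $(c^\vee)^{-1}=(c^{-1})^{\flat\flat}$, namely $(c^{-1})^\flat$, is invertible as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
By assumption, there is a non-trivial linear relation $\sum z_vp_v=0$. Let $w$ be maximal with $z_w\ne0$, and put $E=\End(V^m)$. Then $\sum z_vG_{w,v}=0$, so Proposition~\ref{prop:key} gives $E=\sum_i\kappa_iE$. Since the $\kappa_i$ commute, iteration gives $E=\sum_i\kappa_i^aE$ for every $a\ge1$.

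For $n\ge1$ and $F\in\End(V^{n+1})$, put $\mathrm{tr}(F)=(1\ot\ev)(F\ot1)(1\ot u)$. By \eqref{eq:Markov}, we have $\mathrm{tr}((f\ot1)s_n(f'\ot1))=ff'$ for $f,f'\in\End(V^n)$. In particular $f\mapsto f\ot1$ is injective, so $\End(V)$ is finite-dimensional. Hence there is an idempotent $\epsilon\in k[\kappa]$ such that $\epsilon\kappa^a=0$ for some $a$, and such that $\kappa$ is invertible if $\epsilon=0$.

From $E=\sum_i\kappa_i^aE$ we get $\epsilon^{\ot m}=0$. By \eqref{eq:kappa}, $\mathrm{tr}(\epsilon^{\ot(n+1)}s_n)=\epsilon^{\ot n}$ for $n\ge1$. Descending induction gives $\epsilon=0$, and Lemma~\ref{lem:curl} applies.\qed

\section{Tannaka construction for Hopf monads and Hopf algebroids}\label{sec:Tannaka}

\subsection{The main theorem}
Let $(\cD,\omega)$ be a construction data over $\cV$ with $\cD$ lax braided, and let $T$ be its bimonad.

\begin{definition}\label{def:finite}
We say that $(\cD,\omega)$ is of \emph{finite type} if one of the following holds.
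\begin{enumerate}
\item[(F1)] $\cV=\Bim$, and $A$ is finitely generated as a module over its center.
\item[(F2)] $\cV=\Bim$, $A$ is left or right Noetherian, and either all $\Sigma_{x,y}$ are invertible or all $\omega(x)$ are finitely generated as right modules.
\item[(F3)] $k$ is a field, $\cV$ is $k$-linear, and $\dim\End((\omega(x)\oplus\omega(y))^n)$ grows at most exponentially in $n$ for all $x,y$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\cD,\omega)$ be of finite type. The following are equivalent.
\begin{enumerate}
\item $\Sigma_{x,y}^\flat$ is invertible for all $x,y\in\cD$.
\item $\omega=\widetilde\omega\circ j$ for a small rigid braided category $\widetilde\cD$ and strong monoidal functors $j:\cD\to\widetilde\cD$ and $\widetilde\omega:\widetilde\cD\to\cV$, where $j$ preserves the lax braiding.
\end{enumerate}
If $\cV=\Bim$, they are also equivalent to each of the following.
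\begin{enumerate}
\setcounter{enumi}{2}
\item All $\omega(x)$ are finitely generated and projective as right modules, $\rf_\omega$ is a universal R-form, and there is a morphism preserving R-forms from $B_\omega$ to a coquasitriangular left bialgebroid whose bimonad is left and right Hopf.
\item All $\omega(x)$ are flat as right modules, and there is a morphism preserving R-forms from $B_\omega$ to a lax coquasitriangular left Hopf algebroid.
\end{enumerate}
When \textup{(1)} holds, the factorization can be chosen so that the left and right Hopf monad $\widetilde T$ of $(\widetilde\cD,\widetilde\omega)$ has the following universal property. A morphism of bimonads $T\to T'$ factors through $\widetilde T$ if and only if every $\omega(x)$ has a right dual as a $T'$-comodule, and the factorization is then unique.

If every $\omega(x)$ has a right dual as a $T$-comodule, then \textup{(1)} holds and $T\cong\widetilde T$ is a left and right Hopf monad.
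\end{theorem}

\subsection{Necessity of skew-invertibility}
Han and Schauenburg \cite[Section 3]{HS} prove the bijectivity of the map $\Gamma$ below for flat Hopf algebroids. The algebroids $B_\omega$ are not known to be flat, so we put the flatness assumption on a module instead.

\begin{lemma}\label{lem:necessary}
Let $H$ be a left Hopf algebroid over an arbitrary algebra $A$, with a lax universal R-form $\rf$. Let $V$ and $N$ be left $H$-comodules. If $V$ is finitely generated and projective as a left module and $N$ is flat as a right module, then $(\sigma^\rf_{V,N})^\flat$ is invertible.
\end{lemma}
\begin{proof}
The axioms of $\rf$ show that $h\cdot n=\rf(n_{(-1)},h)n_{(0)}$ makes $N$ a left $H$-module, with $\src(a)\cdot n=an$ and $\tgt(a)\cdot n=na$. Thus $\sigma^\rf(v\ot n)=v_{(-1)}\cdot n\ot v_{(0)}$.

Write $\coev_V(1)=\xi_i\ot v_i$. The dual $X=V^\vee$ is a right comodule over the coring $H$, with coaction
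\[
\delta(\xi)=\xi_{(0)}\ot\xi_{(1)}=\xi_i\ot\tgt(\xi(v_{i(0)}))\,v_{i(-1)}.
\]
It satisfies $\delta(a\xi)=\xi_{(0)}\ot\xi_{(1)}\tgt(a)$, because $v_{(-1)}\tgt(a)\ot v_{(0)}=v_{(-1)}\ot v_{(0)}a$. The partial dual in question is
\[
\Gamma_X:N\ot_AX\to X\ot_AN,\qquad n\ot\xi\mapsto\xi_{(0)}\ot\xi_{(1)}\cdot n.
\]
The same formula defines $\Gamma$ for a cofree comodule $L\ot_AH$, with left action $a(l\ot h)=l\ot h\tgt(a)$. In that case $\Gamma$ is bijective, since it is obtained by applying $L\ot_A(-)\ot_HN$ to the Galois map $h\ot h'\mapsto h_{(1)}\ot h_{(2)}h'$.

Now consider the exact sequence
\[
0\longrightarrow X\xrightarrow{\ \delta\ }X\ot_AH\xrightarrow{\ \delta\ot1-1\ot\Delta\ }X\ot_AH\ot_AH.
\]
Its maps are colinear and left $A$-linear, so they commute with $\Gamma$. It stays exact under $N\ot_A(-)$ by flatness. It stays exact under $(-)\ot_AN$ because the counit on the last factor gives a right $A$-linear contraction. Hence $\Gamma_X$ is bijective.
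\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(1)$\Rightarrow$(2). The morphisms $\Sigma$ assemble to a skew-invertible solution of the YBE on $\omega(x)\oplus\omega(y)$. It is dualizable by Theorem~\ref{thm:ring} or~\ref{thm:growth}. Hence all $\Sigma_{x,y}$ and $(\Sigma_{x,y}^{-1})^\flat$ are invertible. We can now adjoin duals in the manner of \cite[Section 7]{JS}.

The objects of $\widetilde\cD$ are words in letters $x^+,x^-$ for $x\in\cD$. Put $\widetilde\omega(x^+)=\omega(x)$ and $\widetilde\omega(x^-)=\omega(x)^\vee$, and extend this multiplicatively. A morphism $a\to b$ of $\widetilde\cD$ is a morphism $\widetilde\omega(a)\to\widetilde\omega(b)$ obtained from identities and the generators
\begin{gather*}
\omega(f):x^+\to y^+,\qquad\omega^{(2)}:x^+y^+\to(xy)^+,\qquad\omega_0:\emptyset\to\unit^+,\\
\ev:x^+x^-\to\emptyset,\qquad\coev:\emptyset\to x^-x^+
\end{gather*}
by composition, tensor products, and inversion of morphisms that are invertible in $\cV$. We put $j(x)=x^+$.

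Define isomorphisms of $\widetilde\cD$ by
\[
\tau_{x^+,y^+}=\Sigma_{x,y},\quad\tau_{x^-,y^+}=(\Sigma_{x,y}^\flat)^{-1},\quad\tau_{x^+,y^-}=(\Sigma_{x,y}^{-1})^\flat,\quad\tau_{x^-,y^-}=\Sigma_{x,y}^{\flat\flat},
\]
and extend them to words by the hexagon identities. The family $\tau_{-,y^+}$ is natural with respect to the first three generators by the axioms of a lax braiding, and with respect to the last two by \eqref{eq:flat1}. Hence it is natural on $\widetilde\cD$. By \eqref{eq:flat2}, $\tau_{a,y^-}=(\tau_{a,y^+}^{-1})^\flat$ for every word $a$, and this too is natural in $a$.

The same construction applied to the family $\Sigma_{y,x}^{-1}$ yields $\tau_{b,a}^{-1}$, as one sees on letters. So $\tau$ is also natural in its second variable, and is a braiding. Each letter has a dual on one side. In a braided category it then has duals on both sides, so $\widetilde\cD$ is rigid.

(2)$\Rightarrow$(1) follows from \eqref{eq:laxflat}, since $\widetilde\omega$ preserves duals.

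(2)$\Rightarrow$(3). The bimodules $\omega(x)$ have duals on both sides. By (S1) and (S3), $B_{\widetilde\omega}$ is coquasitriangular and its bimonad is left and right Hopf. By the formulas in (S3), $\eE m\xi\mapsto\eE m\xi$ is a morphism $B_\omega\to B_{\widetilde\omega}$ preserving R-forms. The inverse of $\rf_{\widetilde\omega}$ pulls back to an inverse of $\rf_\omega$.

(3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(1) follows from Lemma~\ref{lem:necessary}.

For the universal property we use (S2). If a lift of $\omega$ to $T'$-comodules extends to $\widetilde\omega$, then clearly each $\omega(x)$ has a right dual. Conversely, suppose that these duals exist. By the uniqueness of duals, there is exactly one coaction on $\omega(x)^\vee$ for which $\ev$ and $\coev$ are colinear. All generators of $\widetilde\cD$ are then colinear. Colinear morphisms are closed under the three operations above, so the lift extends uniquely.

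Finally, suppose that each $\omega(x)$ has a right dual as a $T$-comodule. Then (1) holds by (S1) and \eqref{eq:laxflat}. Every morphism $T\to T'$ preserves these duals and thus factors uniquely through $\widetilde T$. Hence $T\cong\widetilde T$.\qed

\section{The FRT construction over non-commutative algebras}\label{sec:FRT}

\subsection{Existence of the FRT Hopf algebroid}
Let $\widetilde{\mathfrak B}$ be the rigid braided category of \cite[Definition 6.13, Lemma 6.14]{Sh}. Its objects are words in $x_+$ and its right dual $x_-$. Its morphisms are generated by $\ev_{x_+}$, $\coev_{x_+}$, the braidings of letters and their inverses. A dualizable solution $(M,c)$ in $\Bim$ determines a strong monoidal functor $\omega:\widetilde{\mathfrak B}\to\Bim$, and $H(M,c)$ is defined to be $B_\omega$. A presentation of it is given in \cite[Theorem 6.17]{Sh}.

\begin{theorem}\label{thm:FRT}
Let $c$ be a solution of the YBE on an $A$-bimodule $M$ that is finitely generated and projective as a left module. Assume \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:ring}. The following are equivalent.
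\begin{enumerate}
\item $c^\flat$ is invertible.
\item $c$ is dualizable, so that $H(M,c)$ is defined.
\item $M$ is right flat and is a comodule over a lax coquasitriangular left Hopf algebroid whose lax braiding on $M$ is $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:ring} gives (1)$\Rightarrow$(2). If (2) holds, then $M$ has duals on both sides and $H(M,c)$ satisfies (3). Lemma~\ref{lem:necessary} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{remark}
If $A$ is commutative or finitely generated as a $k$-module, then (a) holds and nothing is assumed about $c$ beyond the YBE. This includes Hayashi's face models \cite{Hay}, for which $A$ is a finite product of copies of $k$. Their closability is equivalent to dualizability \cite[Remark 6.18]{Sh}, and so reduces to the invertibility of the single matrix $c^\flat$.
\end{remark}

\subsection{The antipode}
Following \cite[Definition 4.1]{BS}, an \emph{antipode} of a left bialgebroid $H$ is an anti-automorphism $S$ of the ring $H$ such that $S\circ\tgt=\src$ and, for all $h\in H$,
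\begin{align}
\label{eq:S1}S(h_{(1)})_{(1)}h_{(2)}\ot_AS(h_{(1)})_{(2)}&=1\ot_AS(h),\\
\label{eq:S2}S^{-1}(h_{(2)})_{(1)}\ot_AS^{-1}(h_{(2)})_{(2)}h_{(1)}&=S^{-1}(h)\ot_A1.
\end{align}
As noted in \cite{Sh}, a left Hopf algebroid need not have an antipode. Ghobadi \cite{Gh} observed that the Hopf algebroids attached to pivotal bimodules have involutive antipodes. The same mechanism applies here, because $\widetilde{\mathfrak B}$ is pivotal.

\begin{theorem}\label{thm:antipode}
For every algebra $A$ and every dualizable solution $(M,c)$ in $\Bim$, the algebroid $H(M,c)$ has an antipode $S$ with $S^2=1$.
\end{theorem}
\begin{proof}
Since $\widetilde{\mathfrak B}$ is braided, we may choose $x_+$ as the right dual of $x_-$. Take the induced right duals of words. Then $(-)^{\vee\vee}$ is a strict monoidal functor that fixes all objects. The general identities
\[
(\ev_x)^\vee=\coev_{x^\vee},\qquad(\coev_x)^\vee=\ev_{x^\vee},\qquad(\sigma_{x,y})^\vee=\sigma_{x^\vee,y^\vee}
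\]
show that it fixes the generating morphisms. So it is the identity functor.

Identify $\omega(x)^\vee$ with $\omega(x^\vee)$, and put $S(\eE m\xi)=\eE\xi m$. This respects the relations in (S3), because $f^{\vee\vee}=f$. By the formulas in (S3), $S$ is anti-multiplicative, $S\circ\tgt=\src$ and $S^2=1$.

Let $h=\eE m\xi$ with $m\in\omega(x)$. Write $\xi_i\ot m_i$ and $m'_l\ot\xi'_l$ for the images of $1$ under $\omega(\coev_x)$ and $\omega(\coev_{x^\vee})$. Write $\langle\,,\,\rangle$ for the pairing $\omega(\ev_{x^\vee})$. By the relation for $f=\coev_x$, the left-hand side of \eqref{eq:S1} is
\begin{align*}
\eE{\xi_i\ot m_i}{\xi\ot m'_l}\ot_A\eE{\xi'_l}m
&=\tgt(\langle\xi,m'_l\rangle)\ot_A\eE{\xi'_l}m\\
&=1\ot_A\eE{\langle\xi,m'_l\rangle\xi'_l}m=1\ot_AS(h).
\end{align*}
By the relation for $f=\ev_{x^\vee}$, the left-hand side of \eqref{eq:S2} is
\begin{align*}
\eE\xi{m'_l}\ot_A\eE{\xi'_l\ot m}{\xi_i\ot m_i}
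&=\eE\xi{m'_l}\ot_A\src(\langle\xi'_l,m\rangle)\\
&=\eE\xi{m'_l\langle\xi'_l,m\rangle}\ot_A1=S(h)\ot_A1.\qedhere
\end{align*}
\end{proof}

Antipodes in the sense of \cite{BS} are not unique. For $A=k$, the map $S$ need not be the usual antipode of the Hopf algebra $H(M,c)$.

\section{Counterexamples over general algebras}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There are a $k$-algebra $A$ and skew-invertible solutions $(M,c)$ and $(\widehat M,\widehat c)$ of the YBE in $\Bim$ with the following properties.
\begin{enumerate}
\item $M$ and $\widehat M$ are free of rank one as left modules and as right modules.
\item $c$ is invertible but not dualizable.
\item $\widehat c$ is not invertible.
\end{enumerate}
\end{theorem}

Applied to the category of braids, the solution $(M,c)$ shows that the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main} fails without a finiteness condition. The examples are built from the standard R-matrices of all sizes at once.

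\subsection{Bounded sequences of matrices}
Let $K=k[q]$. An object of the category $\cS$ is a sequence $F=(F_n)_{n\ge1}$ of non-zero free $K$-modules of finite rank. A morphism is a sequence of $K[q^{-1}]$-linear maps $f_n:F_n[q^{-1}]\to F'_n[q^{-1}]$ that is \emph{bounded}: for some $d$ independent of $n$, all $q^df_n$ are defined over $K$. With termwise tensor products and duals, $\cS$ is a rigid monoidal category.

\begin{lemma}\label{lem:embed}
There are a $k$-algebra $A$ and a strong monoidal functor $\Phi:\cS\to\Bim$ that reflects isomorphisms and whose values are free of rank one on each side.
\end{lemma}
\begin{proof}
Let $E$ be the endomorphism ring of a free $K$-module of countably infinite rank. For $r\ge1$, we have $E^{\oplus r}\cong E$ as left modules and also as right modules. Put
\[
R=\prod_nE,\qquad A=R[q^{-1}],\qquad\Phi_0(F)=\prod_nE\ot_KF_n,\qquad\Phi(F)=\Phi_0(F)[q^{-1}].
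\]
Then $\Phi_0(F)$ is free of rank one over $R$ on each side. After choosing right module isomorphisms $E\ot_KF_n\cong E$, the canonical map $\Phi_0(F)\ot_R\Phi_0(F')\to\Phi_0(F\ot F')$ becomes the action map $R\ot_R\Phi_0(F')\to\Phi_0(F')$. So it is bijective, and $\Phi$ is strong monoidal.

Suppose that $\Phi(f)$ is invertible. We may assume that $f$ is defined over $K$. Then $\Phi_0(f)$ is injective. Its cokernel is cyclic and $q$-torsion, and is therefore killed by some $q^d$. Since $K$ is a direct summand of the $K$-module $E$, each $f_n$ is injective with cokernel killed by $q^d$. Hence $(f_n^{-1})$ exists and is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
By Lemma~\ref{lem:embed}, it suffices to find the two solutions in $\cS$. Let $V_n$ have the basis $e_1,\dots,e_n$, with dual basis $e^1,\dots,e^n$, and put $z=q^{-1}-q$. On each $V_n$ take the standard solution \cite{FRT}
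\[
c(e_i\ot e_j)=\begin{cases}e_j\ot e_i&(i<j),\\ q^{-1}e_i\ot e_i&(i=j),\\ e_j\ot e_i+z\,e_i\ot e_j&(i>j).\end{cases}
\]
Both $c$ and $c^{-1}=c-z$ are bounded.

For $j\ne l$, the maps $c^\flat$ and $(c^{-1})^\flat$ send $e_j\ot e^l$ to $e^l\ot e_j$. Furthermore,
\[
c^\flat(e_j\ot e^j)=q^{-1}e^j\ot e_j+z\sum_{i>j}e^i\ot e_i,\qquad
(c^{-1})^\flat(e_j\ot e^j)=q\,e^j\ot e_j-z\sum_{i<j}e^i\ot e_i.
\]
Let $J$ be the $n\times n$ lower shift matrix and $J'$ its transpose. These two blocks are $(q^{-1}-qJ)(1-J)^{-1}$ and $(q-q^{-1}J')(1-J')^{-1}$. Their inverses are
\[
(t_{ij})=q(1-J)\sum_{s\ge0}q^{2s}J^s\qquad\text{and}\qquad q^{-1}(1-J')\sum_{s\ge0}q^{-2s}J'^s.
\]
The first has entries in $K$, so $c^\flat$ has an inverse $\psi$ in $\cS$. The $(1,n)$-entry of the second is $q^{1-2n}(1-q^2)$ for $n\ge2$. This is not bounded, so $(c^{-1})^\flat$ is not invertible in $\cS$. This proves (2).

Next, let $\widehat c$ be the morphism on $(V\oplus V^\vee)^2$ with components $c$, $\psi$, $(c^{-1})^\flat$ and $c^{\flat\flat}$. For each fixed $n$, the solution $c$ is dualizable over $K[q^{-1}]$, and these components are the images of the braidings of letters of $\widetilde{\mathfrak B}$. Hence $\widehat c$ satisfies the YBE. It is not invertible in $\cS$, because $(c^{-1})^\flat$ is not.

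The components of $\widehat c^{\,\flat}$ are $c^\flat$, $\psi^\flat$, $(c^{-1})^\vee$ and $(c^\flat)^\vee$, so only $\psi^\flat$ remains to be examined. Identifying $V^{\vee\vee}$ with $V$, we have
\[
\psi^\flat(e_j\ot e_j)=q\,e_j\ot e_j,\qquad\psi^\flat(e_j\ot e_i)=e_i\ot e_j+t_{ij}\,e_j\ot e_i\quad(i\ne j).
\]
Since $t_{ij}=0$ for $i<j$, this is a direct sum of blocks $(q)$ and $\left(\begin{smallmatrix}t_{ij}&1\\1&0\end{smallmatrix}\right)$. Their inverses are bounded. So $\widehat c$ is skew-invertible, which proves (3).\qed

\begin{remark}
Two questions are not settled here. We do not know whether the alternative ``$c$ is invertible or $V$ is finitely generated as a right module'' can be dropped from Theorem~\ref{thm:ring}~(b). It holds automatically for the braided objects of \cite{Sh}, which are invertible by definition. We also do not know whether flatness can be dropped from Lemma~\ref{lem:necessary}.
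\end{remark}

\end{document}
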